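\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\uu}{\mathtt u}
\newcommand{\dd}{\mathtt d}

\title{Nonnesting permutations avoiding a pattern with a repeated letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of $\{1,1,\dots,n,n\}$ is nonnesting if it has no subsequence $abba$. Elizalde and Luo counted the nonnesting permutations that avoid two or more patterns of length~3, or certain sets of patterns of length~4. Single patterns of length~3 have since been settled by Archer and Laudone and by Cowan. We characterize the sets of patterns whose avoiders grow at most exponentially, and we determine the growth, and whether the generating function is D-finite, for every single pattern of this kind that has length~4 and a repeated letter. Up to symmetry, three cases were open. For $1322$ the generating function is algebraic. For $1123$ the number of avoiders is $16^n n^{-1-\pi/\arctan(1/2)+o(1)}$, and for $1132$ it is $16^n\exp\bigl(-(1+o(1))(\tfrac34\pi^2n\log^2n)^{1/3}\bigr)$. Neither of the last two generating functions is D-finite. We also prove all five enumerations conjectured by Elizalde and Luo.
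\end{abstract}

\section{Introduction}

Write $\cS_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. A word \emph{contains} a pattern $\tau$ if it has a subsequence whose entries satisfy the same equalities and inequalities as those of $\tau$, and it \emph{avoids} $\tau$ otherwise. A permutation of $\{1,1,\dots,n,n\}$ is \emph{nonnesting} if it avoids $1221$ and $2112$. There are $n!\,C_n$ such words, where $C_n$ is the Catalan number~\cite{E}. Let $\cC_n(\Lambda)$ be the set of those that avoid every pattern in $\Lambda$, and let $c_n(\Lambda)$ be its size. Define $\cS_n(\Lambda)$ and $s_n(\Lambda)$ likewise for ordinary permutations.

Elizalde and Luo~\cite{EL} found $c_n(\Lambda)$ for all $\Lambda\subseteq\cS_3$ with $|\Lambda|\ge2$, and for many sets of patterns of length~4 with a repeated letter. Length~3 was completed by Archer and Laudone~\cite{AL} for $132$ and by Cowan~\cite{Cow} for $123$, and both generating functions are algebraic. Laudone~\cite{L} and Shankar~\cite{Sh} have studied words with more copies of each letter. Among single patterns of length~4 with three distinct letters, only those of the form $ijjk$ are treated in~\cite{EL}. A formula for $1322$ is one of five conjectures in \cite[Table~4]{EL}, which to our knowledge have remained open. The same paper asks which asymptotic behaviors and which kinds of generating functions can occur, and how they depend on the patterns.

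Here we prove the five conjectures and address these questions. Exactly eighteen patterns of length~4 with a repeated letter have exponentially bounded counting sequences. Reversal and complementation, which preserve $c_n$, divide them into the five classes of Table~\ref{tab}. Our main result consists of the last three rows. Recall that a series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Thus the last two sequences satisfy no linear recurrence with polynomial coefficients.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
$\tau$ & $c_n(\tau)$ & $\sum_n c_n(\tau)x^n$ & Result\\
\hline\hline
$1223$, $1332$ & $C_n^2$ & D-finite & \cite[Thm.~3.3]{EL}\\ \hline
$1322$ & $\frac1n\sum_{k=0}^{n-1}\binom{3n}{k}\binom{2n-k-2}{n-1}$ & algebraic & Thm.~\ref{t:1322}\\ \hline
$1123$ & $16^n\,n^{-1-\pi/\arctan(1/2)+o(1)}$ & not D-finite & Thms.~\ref{t:1123}, \ref{t:nonD}\\ \hline
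$1132$ & $16^n\exp\bigl(-(1+o(1))(\frac34\pi^2n\log^2n)^{1/3}\bigr)$ & not D-finite & Thms.~\ref{t:1132}, \ref{t:nonD}\\ \hline
\end{tabular}
\caption{The patterns of length~4 with a repeated letter and exponential growth, up to symmetry.}
\label{tab}
\end{table}

For ordinary permutations, a finite set of patterns with a non-D-finite generating function was first obtained by Garrabrant and Pak~\cite{GP}, and small explicit examples were recently given by Zinn-Justin~\cite{ZJ}. In the nonnesting setting, one pattern of length~4 is enough.

Section~\ref{s:general} concerns patterns of any length. Section~\ref{s:exact} proves the conjectures, mostly by the kernel method. Section~\ref{s:asy} treats $1123$ using random walks in a wedge, and $1132$ using plane forests and a variational problem. Section~\ref{s:further} lists open problems.

We end with notation. In a nonnesting permutation $w$, join equal letters by arcs, and number the arcs $1,\dots,n$ by their left endpoints. The right endpoints come in the same order. As in~\cite{E,EL}, $w$ is determined by its \emph{underlying permutation} $\sigma$, where $\sigma_b$ is the letter on arc $b$, and by the Dyck word with $\uu$ for each left endpoint and $\dd$ for each right endpoint. Let $f(b)$ be the number of arcs that close before arc $b$ opens. We identify $w$ with $(\sigma,f)$, where $f$ ranges over the weakly increasing functions on $[n]$ with $0\le f(b)<b$. Arcs $a<b$ cross if and only if $f(b)<a$. The $b$th $\uu$ ends at height $\eta(b)=b-f(b)$, and it is step number $2b-\eta(b)$.

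An \emph{inversion} is a pair $a<b$ with $\sigma_a>\sigma_b$. The \emph{direct sum} $\sigma\oplus\sigma'$ is $\sigma$ followed by a copy of $\sigma'$ on larger letters. In the \emph{skew sum} $\sigma\ominus\sigma'$ the second part has the smaller letters.

\section{Patterns of arbitrary length}\label{s:general}

Call a pattern \emph{serial} if it is contained in $\alpha_1\alpha_1\alpha_2\alpha_2\dots\alpha_k\alpha_k$ for some permutation $\alpha$, and \emph{parallel} if it is contained in $\beta\beta$ for some permutation $\beta$.

\begin{theorem}\label{t:dich}
If $\Lambda$ includes a serial pattern and a parallel pattern, possibly the same one, then $c_n(\Lambda)\le K^n$ for some constant $K$. Otherwise $c_n(\Lambda)\ge n!$ for all $n$.
\end{theorem}

\begin{proof}
The second statement follows from the definitions. For the first, take $\alpha$ and $\beta$ for the two patterns, with $\beta$ of length at least $2$. Let $\rho$ be the permutation obtained by inflating each entry of $\alpha$ to a copy of $\beta$. An occurrence of $\rho$ in the underlying permutation of $w$ gives $k$ successive groups of arcs.

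If the first and last arcs of some group cross, then that group forms the pattern $\beta\beta$. Otherwise the first arcs of the groups are pairwise disjoint, and they form $\alpha_1\alpha_1\dots\alpha_k\alpha_k$. Hence $c_n(\Lambda)\le C_n\,s_n(\rho)$, and $s_n(\rho)$ is exponentially bounded by the Marcus--Tardos theorem~\cite{MT}.
\end{proof}

\begin{corollary}
The sequence $c_n(\tau)$ is exponentially bounded if and only if $\tau$ is a permutation, or is obtained from one by replacing a single letter with two adjacent copies.
\end{corollary}

\begin{proof}
In a serial pattern, each letter occurs at most twice and equal letters are adjacent. In a parallel pattern, any two repeated letters alternate. So a pattern of both kinds has the stated form, and the converse is clear.
\end{proof}

The lower bounds in Section~\ref{s:asy} come from one construction. Let $\tau$ be a permutation of length at least $2$ that begins with its largest entry $\tau_1$. Let $d_N(h)$ be the number of pairs $(\sigma,f)$ of size $N$ such that $\sigma$ avoids $\tau$ and
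\begin{equation}\label{e:slack}
f(b)<a+h\quad\text{for every inversion }a<b.
\end{equation}
If $h=0$, such a pair avoids $\tau_1\tau$. Indeed, in an occurrence, the letters after the repeated one lie on later arcs that cross its arc. They are therefore right endpoints and appear in the order of their arcs, so $\sigma$ would contain $\tau$. The next lemma bounds the cost of removing the slack $h$.

\begin{lemma}\label{l:lift}
Let $\lambda,K\ge1$ be integers, and put $m_k=\lambda k^2$, $h=m_K$ and $M=m_1+\dots+m_K$. Then
\[
c_{N+2M}(\tau_1\tau)\ge d_N(h)\,\frac{4^{2M}}{\bigl(e^{2\lambda}(2h+1)\bigr)^{2K+1}}\prod_{k=1}^K s_{m_k}(\tau)^2 .
\]
For $\tau\in\{321,312\}$ this is at least $d_N(h)\,16^{2M}e^{-O(K(\lambda+\log K))}$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $(\sigma^\circ,f^\circ)$ be counted by $d_N(h)$, with Dyck word $P^\circ$. Let $\sigma$ be a direct sum of $\tau$-avoiding blocks of sizes $m_1,\dots,m_K,N,m_K,\dots,m_1$ whose middle block is $\sigma^\circ$. Then $\sigma$ avoids $\tau$. Pair it with a word
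\[
P_1\cdots P_K\;P^\circ\;P^*\;P'_K\cdots P'_1 .
\]
Here the numbers of $\uu$s and $\dd$s are $(m_k,m_{k-1})$ in $P_k$, $(h,h)$ in $P^*$, and $(m_{k-1},m_k)$ in $P'_k$, with $m_0=0$. These factors are otherwise arbitrary.

Each factor other than $P^\circ$ has as many $\dd$s as its starting height. So we have a Dyck word, and the arcs of each outer block cross pairwise. An inversion $a<b$ of $\sigma^\circ$ satisfies $f(M+b)=M-h+f^\circ(b)<M+a$. Thus $(\sigma,f)$ satisfies \eqref{e:slack} with no slack, and it avoids $\tau_1\tau$.

The $2K+1$ free factors have total length $4M$. To count them, use the entropy bound $\binom{p+q}{p}\ge 2^{p+q}e^{-(p-q)^2/(p+q)}/(p+q+1)$ and the inequality $(m_k-m_{k-1})^2\le2\lambda(m_k+m_{k-1})$. The last statement follows from $s_m(\tau)=C_m\ge4^m/(2m+1)^2$.
\end{proof}

\begin{theorem}
Let $\tau$ be a permutation of length at least $2$ that begins with its largest or smallest entry, and let $L(\tau)=\lim s_n(\tau)^{1/n}$ be its Stanley--Wilf limit. Then $\lim c_n(\tau_1\tau)^{1/n}=4L(\tau)$.
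\end{theorem}

\begin{proof}
By complementation, assume that $\tau_1$ is largest. If $w$ avoids $\tau_1\tau$, then $\sigma$ avoids $\tau$, so $c_n(\tau_1\tau)\le C_ns_n(\tau)$. Lemma~\ref{l:lift} with $\lambda=1$ and $N=0$ gives the matching lower bound for $n=2(1^2+\dots+K^2)$. Consecutive values of this form have ratio tending to $1$. Finally, $c_n(\tau_1\tau)$ is weakly increasing, because appending $(n+1)(n+1)$ preserves avoidance.
\end{proof}

\section{Patterns of length 4: exact formulas}\label{s:exact}

For $ijk\in\cS_3$, the word $w$ avoids $ijjk$ if and only if $\sigma$ avoids $ijk$ \cite[Lemma~3.1]{EL}. When the first letter is the repeated one, the condition involves $f$ too. The following criterion sharpens \cite[Lemmas~3.4 and~3.6]{EL}.

\begin{lemma}\label{l:iijk}
Let $ijk\in\cS_3$. The pair $(\sigma,f)$ avoids $iijk$ if and only if $\sigma$ avoids $ijk$ and no occurrence $\sigma_a\sigma_c\sigma_b$ of $ikj$, where $a<c<b$, satisfies $a\le f(b)<c$.
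\end{lemma}

\begin{proof}
Let arcs $a,b,c$ carry letters in the relative order of $i,j,k$. They can form $iijk$ only if $b,c>a$. If $a<b<c$, they always do, using the right endpoints of $b$ and $c$. If $a<c<b$, they do exactly when $b$ opens after $a$ closes and before $c$ closes.
\end{proof}

In this section, $m$ is the number of zeros of $f$. For the set under consideration, $F(u)$ is the sum of $x^nu^m$ over its elements of all sizes $n\ge0$, and $F=F(1)$. We write $C(z)=\sum_n C_nz^n$.

\subsection{Avoiding one pattern}

\begin{theorem}\label{t:1322}
For $n\ge1$,
\[
c_n(1322)=\frac1n\sum_{k=0}^{n-1}\binom{3n}{k}\binom{2n-k-2}{n-1}.
\]
\end{theorem}

\begin{proof}
By reversal we may count $\cC_n(2231)$. A $231$-avoiding permutation with first entry $k$ has the form $\sigma=(1\ominus\sigma')\oplus\sigma''$, with arbitrary $\sigma'\in\cS_{k-1}(231)$ and $\sigma''\in\cS_{n-k}(231)$. An occurrence of $213$ lies in $\sigma'$, lies in $\sigma''$, or has $a<c\le k<b$. For $k\ge2$, the last kind includes $(1,k,b)$ for each $b>k$.

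Let $w'$ and $w''$ be the subwords on the arcs $2,\dots,k$ and $k+1,\dots,n$, with statistics $m'$ and $m''$. By Lemma~\ref{l:iijk}, $w$ avoids $2231$ if and only if $w'$ and $w''$ do and $f(b)\notin[1,k-1]$ for all $b>k$.

If $m\le k$, then $w$ is determined by $w'$, $w''$ and any $m\in[1,m'+1]$. If $m>k$, the arcs of $w'$ cross pairwise, so $\sigma'$ is subject to no further condition. In that case $w$ is determined by $\sigma'$, $w''$ and any $m-k\in[1,m'']$. Therefore
\[
F(u)=1+xu\,\frac{F-uF(u)}{1-u}\,F+xu\,C(xu)\,\frac{u\,(F-F(u))}{1-u},
\]
or equivalently
\[
\bigl(1-u+xu^2(F+C(xu))\bigr)F(u)=1-u+xuF^2+xu^2C(xu)F.
\]
Let $U$ be the power series in $x$ with $U=1+xU^2(F+C(xU))$, and put $z=xU$ and $C=C(z)$. Setting $u=U$ gives
\[
U-1=zU(F+C)=zF^2+zUCF .
\]
The second equality says that $U=F^2/(F+C-CF)$. The first then becomes
\[
z(F+C)=1-\frac1U=\frac{(F-1)(F+C)}{F^2}.
\]
Hence $F=1+zF^2$, so $F=C$ and $U=F/(2-F)$. It follows that $x=z/U=(F-1)(2-F)/F^3$. Thus $G=F-1$ satisfies $G=x(1+G)^3/(1-G)$. By Lagrange inversion, $[x^n]G=\frac1n[t^{n-1}](1+t)^{3n}(1-t)^{-n}$, which is the stated sum.
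\end{proof}

\subsection{Avoiding several patterns}

We use the standard descriptions of the permutations avoiding two patterns in $\cS_3$; see~\cite{SS}.

\begin{theorem}\label{t:schroeder}
For $\Lambda=\{1132,2213\}$ and for $\Lambda=\{1233,1322\}$,
\[
\sum_{n\ge0}c_n(\Lambda)x^n=(1-x)\,\frac{1-x-\sqrt{1-6x+x^2}}{2x}.
\]
\end{theorem}

\begin{proof}
Replace the second set with its reversal $\{3321,2231\}$. For the first set, $\sigma$ is a skew sum of increasing blocks. For the second, it is a direct sum of blocks of the form $k12\dots(k-1)$. In both cases $\sigma$ is determined by its block sizes, and Lemma~\ref{l:iijk} gives the same conditions:
\begin{itemize}
\item $f(b)\notin[s,b-2]$ if $b$ lies in the block $[s,e]$;
\item $f(b)\notin[s,e-1]$ if $b$ lies after the block $[s,e]$.
\end{itemize}
So the two sets are in bijection.

Let the first block have size $k$, and let $w''$ be the subword on the remaining arcs. If $m\le k$, then $f(b)=b-1$ for $m<b\le k$, and $f(b)\ge k$ for $b>k$. If $m>k$, then $w$ is determined by $k$, $w''$ and any $m-k\in[1,m'']$. Hence
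\[
F(u)=1+\frac{xu}{(1-x)(1-xu)}F+\frac{xu}{1-xu}\cdot\frac{u\,(F-F(u))}{1-u}.
\]
Let $U$ be the power series with $U=1+xU^2/(1-xU)$, and let $S=U/(1-xU)$. Then $1/U=1-xS$, so $1/S=1-x-xS$. Setting $u=U$ gives $F=1+xSF/(1-x)$, that is, $F=(1-x)S$. It remains to solve the quadratic equation for $S$.
\end{proof}

\begin{theorem}
For $n\ge1$, $c_n(1132,3312)=3^n-3\cdot2^{n-1}+1$.
\end{theorem}

\begin{proof}
A permutation avoiding $132$ and $312$ is encoded by arbitrary signs at positions $2,\dots,n$, which record whether the entry is larger or smaller than all earlier ones. A triple $a<c<b$ is monotone exactly when $c$ and $b$ have the same sign. So Lemma~\ref{l:iijk} requires that, whenever $f(b)>0$, all positions strictly between $f(b)$ and $b$ have the sign opposite to that of $b$.

The case $m=n$ gives $2^{n-1}$ words. Suppose $m<n$. If $f(m+1)=j\in[m]$, there are $2^j$ choices for the signs up to position $m+1$, for a total of $2^{m+1}-2$.

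Now let $b\ge m+2$. We cannot have $f(b)\le b-3$: the condition at $b$ would give $b-2$ and $b-1$ equal signs, and the condition at $b-1$ would give them opposite signs. Three options remain, all valid: $f(b)=b-1$ with either sign, or $f(b)=b-2$ with the sign opposite to that of $b-1$. The count is therefore
\[
2^{n-1}+\sum_{m=1}^{n-1}(2^{m+1}-2)\,3^{n-m-1}=3^n-3\cdot2^{n-1}+1.\qedhere
\]
\end{proof}

\begin{theorem}
We have
\[
\sum_{n\ge0}c_n(1231,1312,2231,3221)\,x^n=\frac{1-3x+2x^2}{(1-3x)(1-x-x^2)}.
\]
\end{theorem}

\begin{proof}
Avoiding $2231$ and $3221$ means that $\sigma$ is a direct sum of blocks $k12\dots(k-1)$ and that (A) below holds. Avoiding $1312$ means that (B) holds.
\begin{itemize}
\item[(A)] $f(b)\notin[s,e-1]$ if $b$ lies after the block $[s,e]$.
\item[(B)] If arcs $a$ and $c$ cross, in either order, then no $b>a$ has $\sigma_a<\sigma_b<\sigma_c$.
\end{itemize}
By (B), in a block of size at least $3$, the first arc crosses no other arc of the block, and the others can cross only if they are consecutive.

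Suppose that an arc $c>e$ crosses an arc of the block $[s,e]$. By (A), $f(c)<s$, so the arcs $s,\dots,c$ cross pairwise and the block has size at most $2$. By (B) with $a=e$, each of the arcs $e+1,\dots,c$ carries the smallest letter after position $e$. Thus $c=e+1$, and $c$ is a block by itself.

It follows that $w$ is, in a unique way, a concatenation of pieces on increasing intervals of letters, each of one of two types:
\begin{enumerate}
\item one arc, or a block of two crossing arcs, followed by any number of singleton blocks, each of which crosses all arcs of the preceding block and no earlier arc;
\item a block of size $k\ge2$ whose first arc crosses nothing and in which only consecutive arcs may cross, giving $2^{k-2}$ choices.
\end{enumerate}
Conversely, every such concatenation satisfies (A). Its crossing arcs carry consecutive letters, except for $1$ and $3$ in a piece that begins with the pattern $21321$. This exception violates neither (B) nor the avoidance of $1231$. The generating function is therefore $\bigl(1-\frac{x+x^2}{1-x}-\frac{x^2}{1-2x}\bigr)^{-1}$, which simplifies as stated.
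\end{proof}

\section{Patterns of length 4: asymptotics}\label{s:asy}

We work with the complements $3321$ and $3312$ of the two remaining patterns. Throughout, $\delta>0$ is a small constant that tends to $0$ after $n\to\infty$. Implied constants may depend on $\delta$ unless stated otherwise.

\subsection{The pattern 1123}

Let $p_i,q_i,g_i$, for $i\ge1$, be independent random variables, with $p_i,q_i$ uniform on $\{0,1\}$ and $\Pr(g_i=k)=2^{-k-1}$ for $k\ge0$. Put
\[
S_i=(X_i,Y_i)=\sum_{j\le i}(p_j-q_j,\;1-g_j).
\]
The coordinates of a step are independent and centered, with variances $1/2$ and $2$. When both are scaled to variance $1$, the wedge $W_\gamma=\{X>0,\ Y>\gamma X\}$, for $\gamma>0$, has angle $\arctan(2/\gamma)$. Let $\rho(\gamma)=\pi/\arctan(2/\gamma)$ and $\ell=\lceil(\log n)^{3/2}\rceil$. Call a probability \emph{negligible} if it is $O(n^{-A})$ for every $A$.

\begin{lemma}\label{l:wedge}
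Fix $\gamma,B>0$ and a lattice point $z\in W_\gamma$, and let $\rho=\rho(\gamma)$.
\begin{itemize}
\item[(a)] The probability that $S_n=0$ and $z+S_i\in W_\gamma$ for all $i\le n$ is $\Theta(n^{-1-\rho})$.
\item[(b)] The probability that $S_n=0$ and that $X_i\ge0$ and $Y_i\ge\gamma X_i-B\ell$ for all $i\le n$ is at most $n^{-1-\rho+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the local limit theorem of Denisov and Wachtel \cite[Theorems~1 and~6]{DW}. For a centered, strongly aperiodic planar lattice walk with identity covariance and all moments finite, in a convex wedge of angle $\pi/\rho$, the probability in (a) is asymptotic to a positive constant times $V(z)V'(z)n^{-1-\rho}$. The factors $V(z)$ and $V'(z)$ are positive if the walk and its negative can travel from $z$, inside the wedge, to arbitrarily distant points whose directions are bounded away from the boundary. Both this condition and aperiodicity hold here, because $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$ are possible steps. This proves (a).

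For (b), let $k=\lfloor n/3\rfloor$. By the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT}, a centered walk on the line whose steps have an exponential moment can be coupled with a Brownian motion of the same variance so that their maximal distance at times $1,\dots,k$ exceeds $O(\log k)+t$ with probability exponentially small in $t$. Apply this to each coordinate. Outside an event of negligible probability, the constraints for $i\le k$ then force a planar Brownian motion to stay in $W_\gamma-B'\ell z$ up to time $k$, for some constant $B'$.

A Brownian motion started at $z$ stays in $W_\gamma$ up to time $t$ with probability $O(t^{-\rho/2})$; see \cite[Section~1.2]{DW}. By scaling, the first $k$ steps satisfy the constraints with probability $O((\ell^2/n)^{\rho/2})$. When $S_n=0$, the last $k$ steps, negated and read backwards, must satisfy the same constraints. This is an independent event with the same bound. Given both groups of steps, the remaining steps have the sum required for $S_n=0$ with probability $O(1/n)$, by the local central limit theorem. Multiplying the three bounds gives (b).
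\end{proof}

\begin{theorem}\label{t:1123}
We have $c_n(1123)=16^n\,n^{-\alpha+o(1)}$, where $\alpha=1+\pi/\arctan(1/2)=7.77\ldots$.
\end{theorem}

\begin{proof}
\emph{Encoding.} Consider a pair $(\sigma,f)$ with $\sigma\in\cS_n(321)$. Call the left-to-right maxima of $\sigma$ \emph{records}; the other entries are increasing. Let $p_i=1$ if $i=n$ or position $i+1$ holds a record. Let $q_i=1$ if $i$ is the value of a record. All other $p_i,q_i$ are $0$. Let $g_i=f(i+1)-f(i)$, with $f(n+1)=n$, so that $Y_i=i-f(i+1)$.

This is the usual encoding of $\cS_n(321)$ by the positions and values of records, combined with the usual encoding of Dyck words. It is a bijection onto the sequences $(p_i,q_i,g_i)_{i\le n}$ with $X_i,Y_i\ge0$ for all $i$, $S_n=0$ and $p_n=q_n=1$. We call these sequences \emph{codes}. Each code has probability $16^{-n}$.

Let $b$ be a non-record position, let $v=\sigma_b$, and let $a(b)$ be the first position holding an entry larger than $v$. All entries smaller than $v$ precede position $b$. The larger entries that precede it are exactly the records in positions $a(b),\dots,b-1$, and there are $b-v$ of them. In particular, the number of records up to position $b$ is $b-v+\sum_{j\le v}q_j$. These two facts give
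\begin{equation}\label{e:two}
b-v=1+\sum_{j=a(b)}^{b-1}p_j,\qquad X_{b-1}=\sum_{j=v+1}^{b-1}(1-q_j).
\end{equation}

Call a sequence \emph{regular} if it satisfies two conditions:
\begin{itemize}
\item on every interval $I$ of indices, $\sum_Ip_j$ and $\sum_Iq_j$ are within $\delta|I|+\ell$ of $|I|/2$;
\item any $\ell$ consecutive indices in $[2,n]$ include an $i$ with $p_{i-1}=p_i=g_i=0$.
\end{itemize}
By Hoeffding's inequality and a union bound, irregularity has probability at most $4n^2e^{-8\delta\ell}+n(7/8)^{\lfloor\ell/2\rfloor}$, which is negligible. Put $\gamma_\pm=(\frac12\mp\delta)^{-2}$. For a regular code and any non-record position $b$, \eqref{e:two} implies
\begin{equation}\label{e:four}
\gamma_-X_{b-1}-O(\ell)\le b-a(b)\le\gamma_+X_{b-1}+O(\ell).
\end{equation}

\emph{Upper bound.} Take a regular code of a word avoiding $3321$. Suppose $p_{i-1}=p_i=g_i=0$, and let $b=i+1$. Then $i$ and $b$ are non-record positions, and $f(b)=f(i)<i$. If $a(b)\le f(b)$, the triple $(a(b),i,b)$ would be an occurrence of $312$ forbidden by Lemma~\ref{l:iijk}. Hence
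\[
Y_i=b-1-f(b)\ge b-a(b)\ge\gamma_-X_i-O(\ell).
\]
Each $j\in[1,n-\ell]$ has such an $i$ in $[j+1,j+\ell]$, and then $Y_j\ge Y_i-\ell$ and $X_j\le X_i+\ell$. For $j>n-\ell$ we have $X_j\le\ell$. So $Y_j\ge\gamma_-X_j-O(\ell)$ for every $j$. Lemma~\ref{l:wedge}(b) now gives
\[
c_n(3321)\le16^nn^{-1-\rho(\gamma_-)+o(1)}.
\]

\emph{Lower bound.} In Lemma~\ref{l:lift}, take $\tau=321$, $\lambda=1$, $K=\lceil(\log n)^{4/5}\rceil$ and $N=n-2M\sim n$. Then $\ell=o(h)$ and $K\log K=o(\log n)$.

Fix a lattice point $z\in W_{\gamma_+}$. Form codes of length $N$ by concatenating a fixed path from $0$ to $z$ in the quadrant, a loop at $z$ inside $W_{\gamma_+}$, a fixed path back to $0$ in the quadrant, and the step $(p,q,g)=(1,1,1)$. By Lemma~\ref{l:wedge}(a), there are $\Omega(16^NN^{-1-\rho(\gamma_+)})$ regular codes of this form. They satisfy $Y_i\ge\gamma_+X_i-O(1)$ for all $i$.

If $a<b$ is an inversion, then $b$ is a non-record position and $a\ge a(b)$. By \eqref{e:four},
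\[
f(b)=b-1-Y_{b-1}\le a(b)+O(\ell)<a+h
\]
for large $n$. So these codes are counted by $d_N(h)$, and Lemma~\ref{l:lift} gives $c_n(3321)\ge16^nn^{-1-\rho(\gamma_+)-o(1)}$.

As $\delta\to0$ we have $\gamma_\pm\to4$, and $1+\rho(4)=\alpha$.
\end{proof}

\subsection{The pattern 1132}

Every nonempty $312$-avoiding permutation can be written uniquely as $(\sigma'\ominus1)\oplus\sigma''$ with $\sigma',\sigma''$ avoiding $312$. Recursively, this identifies $\cS_n(312)$ with the plane forests on $[n]$ numbered in postorder. The inversions $a<b$ are the pairs in which $a$ is a descendant of $b$. If $b$ is not a leaf, the subtree of its last child occupies an interval $[s,b-1]$. Lemma~\ref{l:iijk}, applied to $(s,b-1,b)$ when $s<b-1$, shows that a word avoiding $3312$ satisfies
\begin{equation}\label{e:child}
f(b)\notin[s,b-2].
\end{equation}

Informally, a low Dyck path forces small trees. Both high paths and forests of small trees are rare, and the two costs are balanced by the functional
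\[
\Phi(y)=I(y)+\int_0^1\frac{dt}{3y(t)},\qquad\text{where } I(y)=\frac14\int_0^1y'(t)^2\,dt .
\]
Let $\kappa=(3\pi^2/4)^{1/3}=1.94\ldots$.

\begin{lemma}\label{l:var}
If $y$ is positive, continuous and piecewise linear, with $y(0)=y(1)=3\delta$, then $\Phi(y)\ge\kappa-4\sqrt\delta$. The cycloid
\[
t=\frac{\theta-\sin\theta}{2\pi},\qquad y=\frac{1-\cos\theta}{2\kappa}\qquad(0\le\theta\le2\pi)
\]
has $\Phi(y)=\kappa$.
\end{lemma}

\begin{proof}
Let $A=\max y$ and $\psi(v)=\bigl(\frac1{3v}-\frac1{3A}\bigr)^{1/2}$. Then $\frac14y'^2+\frac1{3y}\ge|y'|\psi(y)+\frac1{3A}$, so
\[
\Phi(y)\ge2\int_{3\delta}^A\psi(v)\,dv+\frac1{3A}\ge\pi\sqrt{A/3}+\frac1{3A}-4\sqrt\delta .
\]
By the AM--GM inequality, $\pi\sqrt{A/3}+1/(3A)\ge\kappa$. For the cycloid, direct integration gives $I(y)=\pi^2/(4\kappa^2)=\kappa/3$ and $\int_0^1dt/(3y)=2\kappa/3$.
\end{proof}

\begin{theorem}\label{t:1132}
We have $c_n(1132)=16^n\exp\bigl(-(\kappa+o(1))\,n^{1/3}(\log n)^{2/3}\bigr)$.
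\end{theorem}

\begin{proof}
Put $H=n^{2/3}(\log n)^{1/3}$ and $R=n^{1/3}(\log n)^{2/3}$, so that $H^2/n=(n\log n)/H=R$.

\emph{Upper bound: paths.} Let $D=\lceil\delta H\rceil$ and $Q=\lceil3/\delta\rceil$. Given a Dyck word, set $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which the height differs by $D$ from the height $z_i$ at time $t_i$. Let $t_q$ be the last of these times. Then $z_q=0$, since it is a multiple of $D$ smaller than $D$. Call $(t_i,z_i)_{i\le q}$ the \emph{skeleton} of the word, and set $t_{q+1}=2n$.

By Hoeffding's inequality, the number of words with prescribed $(t_i,z_i)_{i\le j}$ is at most
\begin{equation}\label{e:hoef}
4^n\exp\Bigl(-\sum_{i=1}^j\frac{D^2}{2(t_i-t_{i-1})}\Bigr).
\end{equation}
For $j=Q$ the sum is at least $Q^2D^2/(4n)\ge9R/4$, and there are at most $(4n)^Q$ prescriptions. So words with $q\ge Q$ contribute at most $16^ne^{-(9/4-o(1))R}$ to $c_n(3312)$. Since $9/4>\kappa$, we may discard them.

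Only polynomially many skeletons have $q<Q$, so it suffices to bound the contribution of one of them, uniformly. Let $y$ interpolate linearly between the points $(t_i/2n,z_i/H)$ and $(1,0)$. By \eqref{e:hoef}, at most $4^ne^{-RI(y)}$ Dyck words have this skeleton. Their heights are at most $QD$.

\emph{Upper bound: forced returns.} For $b\in[n]$, let $h(b)$ be the maximum of $z_i+D$ over those $i$ for which $[t_i,t_{i+1}]$ meets $[2b-2QD,2b+2QD]$. Thus $D\le h(b)\le QD$. Call a tree on an interval $[s,e]$ \emph{small} if its size is at most $h(b)$ for all $b\in[s,e]$, and \emph{large} otherwise. In a forest, \emph{mark} each vertex whose last child has a large subtree.

Suppose that $e+1$ is marked, and that this subtree is $[s,e]$, of size $k$. We claim that $\eta(e+1)\le k$. This is clear if $k>QD$. Otherwise choose $b\in[s,e]$ with $h(b)<k$. The time $2(e+1)-\eta(e+1)$ is within $2QD$ of $2b$, so $\eta(e+1)\le h(b)$, proving the claim. Hence $f(e+1)\ge s$, and \eqref{e:child} forces $f(e+1)=e$.

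A forest with $\nu$ marked vertices therefore cuts the Dyck word into $\nu+1$ nonempty Dyck words of prescribed lengths. Since $C_k\le4^{k-1}$ for $k\ge1$, the number of compatible words with our skeleton is at most
\begin{equation}\label{e:holder}
\min\bigl(4^{n-\nu},\,4^ne^{-RI(y)}\bigr)\le4^n\,\omega^\nu\,e^{-(1-\delta)RI(y)},\qquad\text{where }\omega=4^{-\delta}.
\end{equation}

\emph{Upper bound: forests.} Let $\varepsilon_b=(\frac12-\delta)(\log H)/h(b)$. Give vertex $b$ the weight $e^{\varepsilon_b}/4=\frac14+o(1)$, with an additional factor $\omega$ if it is marked. The weight of a forest on a subinterval of $[n]$ is the product of its vertex weights.

On a small tree of size $k$, the sum of the $\varepsilon_b$ is at most $(\frac12-\delta)\log H$, and also at most $k(\log H)/D$. We use $e^t\le1+te^t$, $\sum_{k\ge1}C_{k-1}4^{-k}=\frac12$ and $C_{k-1}4^{-k}\le k^{-3/2}$. The small trees with a given first vertex then have total weight at most
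\[
\frac12+\sum_{k\le QD}k^{-3/2}\,\frac{k\log H}{D}\,H^{1/2-\delta}=\frac12+o(1).
\]

Let $T=\frac12+\zeta$, where $\zeta=(1-\omega)/8$. We claim that for large $n$, the trees with any given first vertex have total weight at most $T$. We use induction on an upper bound for their size. A tree is a single vertex, or it consists of a possibly empty forest, then a last subtree, then a root. The root carries the factor $\omega$ unless the last subtree is small. By induction, the total weight is at most
\[
\Bigl(\frac14+o(1)\Bigr)\Bigl(1+\frac{\omega T+(1-\omega)(\frac12+o(1))}{1-T}\Bigr)=\frac{1-8\zeta^2}{4(1-T)}+o(1),
\]
where the errors do not depend on the size bound or on the first vertex. Since $4T(1-T)=1-4\zeta^2$, this is less than $T$ for large $n$, and the claim follows.

Thus the forests on $[n]$ have total weight at most $1/(1-T)$. In other words,
\[
\sum_{\text{forests on }[n]}\omega^\nu=O\bigl(4^ne^{-\sum_b\varepsilon_b}\bigr).
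\]
For all but $O(H)$ values of $b$, the window defining $h(b)$ lies inside one interval $(t_i,t_{i+1})$. For these $b$ we have $h(b)\le Hy(t)+2D\le H(y(t)+3\delta)$ whenever $(b-1)/n\le t\le b/n$. As $\log H\ge\frac23\log n$, we obtain
\[
\sum_b\varepsilon_b\ge(1-2\delta)R\int_0^1\frac{dt}{3(y+3\delta)}-o(R).
\]
Summing \eqref{e:holder} over forests, we see that our skeleton contributes at most
\[
16^n\exp\bigl(-(1-2\delta)R\,\Phi(y+3\delta)+o(R)\bigr).
\]
The upper bound follows from Lemma~\ref{l:var} on letting $\delta\to0$.

\emph{Lower bound: reduction.} In Lemma~\ref{l:lift}, take $\tau=312$, $\lambda=\lceil\log n\rceil$, $K=\lceil\sqrt{\delta H/\lambda}\,\rceil$ and $N=n-2M$. Then $h=\lambda K^2\ge\delta H$, $K\lambda\sim\sqrt\delta\,R$ and $M\sim\delta^{3/2}n/3$. So for large $n$ we have $N\ge(1-\delta)n$ and
\begin{equation}\label{e:low}
c_n(3312)\ge d_N(h)\,16^{n-N}e^{-O(\sqrt\delta R)},
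\end{equation}
with an absolute implied constant. Now let $y$ be the cycloid. Fix $J$ such that $y$ varies by at most $\delta/8$ on each interval $[(j-1)/J,j/J]$. Put $y_j=y(j/J)$ and $N_j=\lfloor jN/J\rfloor$.

\emph{Lower bound: paths.} Consider the paths that pass through the points $(2N_j,2\lfloor Hy_j/2\rfloor)$, for $0\le j\le J$, and stay weakly above the chords joining consecutive points. These are Dyck paths. Every word in $\uu,\dd$ has a cyclic shift that stays weakly above its chord, so the chord conditions cost only a polynomial factor. By Stirling's formula and the Cauchy--Schwarz inequality, the number of these paths is at least
\[
4^N\exp\Bigl(-\frac{H^2}{4N}\sum_{j=1}^JJ(y_j-y_{j-1})^2-o(R)\Bigr)\ge4^N\exp\Bigl(-\frac{R\,I(y)}{1-\delta}-o(R)\Bigr).
\]
For large $n$, they satisfy $\eta(b)\ge H(y_j-\delta/2)$ whenever $N_{j-1}<b\le N_j$. Indeed, either $\eta(b)\ge Hy_j$, or the time $2b-\eta(b)$ belongs to the $j$th or the $(j-1)$st chord.

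\emph{Lower bound: forests.} On each interval $(N_{j-1},N_j]$, place a forest whose trees have size at most $h_j=H(y_j+\delta/2)$. An inversion $a<b$ lies in a single tree, so $b-a<h_j\le\eta(b)+h$. This is \eqref{e:slack}.

To count these forests, let $m=N_j-N_{j-1}$ and $r=\lceil m/((1-\delta)h_j)\rceil$. Cut the interval into $r$ parts, placing the $i$th cut anywhere within $\delta h_j/2$ of $N_{j-1}+im/r$. For small $\delta$ and large $n$, the parts are nonempty and have size at most $h_j$. A part of size $k$ carries $C_{k-1}=\Omega(4^kh_j^{-3/2})$ trees. So the number of forests is at least
\[
(\delta h_j-1)^{r-1}\,4^m\,h_j^{-3r/2}\,e^{-O(r)}=4^m\exp\bigl(-(\tfrac13+o(1))\,r\log n\bigr).
\]
Since $y\le y_j+\delta/2$ on the $j$th interval, the product over $j$ is at least
\[
4^N\exp\Bigl(-\frac{R}{1-\delta}\int_0^1\frac{dt}{3y}-o(R)\Bigr).
\]
Any of our paths can be paired with any of our forests. Hence $d_N(h)\ge16^N\exp(-\kappa R/(1-\delta)-o(R))$. Substitute this in \eqref{e:low} and let $\delta\to0$.
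\end{proof}

\subsection{The nature of the generating functions}

The method of excluding D-finiteness through an irrational exponent arising from a cone is that of Bostan, Raschel and Salvy~\cite{BRS}. Garrabrant and Pak~\cite{GP2} used stretched exponential factors for the same purpose. Both arguments rest on a theorem of Andr\'e, Chudnovsky and Katz (see \cite{An,BRS}): \emph{if a D-finite series has integer coefficients and positive radius of convergence, then its minimal differential equation has only regular singular points, and their exponents are rational.} Our estimates have $o(1)$ terms in the exponents, so we give the deduction.

\begin{theorem}\label{t:nonD}
Neither $\sum_nc_n(1123)x^n$ nor $\sum_nc_n(1132)x^n$ is D-finite.
\end{theorem}

\begin{proof}
Suppose that one of these series, $F$, is D-finite. Its radius of convergence is $1/16$. Put $z=1-16x$. By the quoted theorem, for small $z>0$ the function $F$ is a finite sum of terms $z^r(\log z)^j\varphi(z)$, with $r$ rational, $j$ a nonnegative integer and $\varphi$ analytic at $0$.

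By Pringsheim's theorem, $F$ is singular at $x=1/16$. So its expansion includes a monomial that is not a nonnegative integer power of $z$. Consequently, for every large $k$, the derivative $F^{(k)}$ is asymptotic as $z\to0^+$ to a nonzero multiple of $z^{-r_k}(\log z)^{j_k}$, with $r_k$ positive and rational.

For $1132$ this is impossible, because Theorem~\ref{t:1132} shows that every derivative of $F$ is bounded on $[0,1/16)$.

For $1123$, Theorem~\ref{t:1123} and the positivity of the coefficients give $F^{(k)}=z^{-(k+1-\alpha)+o(1)}$ for $k>\alpha$. So $\alpha$ would be rational, and $e^{2i\arctan(1/2)}=(3+4i)/5$ would be a root of unity. But this number is not an algebraic integer.
\end{proof}

\section{Further research}\label{s:further}

Theorem~\ref{t:1123} determines the exponent but not a leading constant.

\begin{problem}
Does $16^{-n}n^{\alpha}c_n(1123)$ converge to a positive limit?
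\end{problem}

The patterns of length~4 with exponential growth that we have not treated are those in $\cS_4$. For monotone patterns, a heuristic count of the words whose arcs split into $k-1$ decreasing sequences of pairwise disjoint arcs suggests the following. We have no proof.

\begin{problem}
Let $\xi_k$ be the largest zero of the Hermite polynomial $He_k$, where $He_0=1$, $He_1=t$ and $He_{k+1}=t\,He_k-k\,He_{k-1}$. Is $\lim_n c_n(12\dots k)^{1/n}=(k-1)\xi_k^2$?
\end{problem}

For $k=3$ this expression equals $6$, in agreement with~\cite{Cow}. For $k=4$ it equals $9+3\sqrt6$.

\end{document}
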